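\documentclass[letterpaper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}
\usepackage{ytableau}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}

\title{A Granville--Ono Theorem for Simultaneous Core Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Granville and Ono proved that $a$-core partitions of every size exist when $a \ge 4$. We extend their theorem to simultaneous cores with any number of pairwise coprime moduli, each at least $4$. If such a core of size $m$ exists, then one exists of every size up to $(1 - o(1)) m$, uniformly in the moduli. For two large moduli $a < b$, we show that the first missing size is within $O(a b^{3/2})$ of the maximum $(a^2 - 1)(b^2 - 1)/24$, which is sharp when $a$ or $b/a$ is bounded. We also find the exponential growth rate of the number of $(a, b)$-cores whose size is a given fraction of the maximum.
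\end{abstract}

\section{Introduction}

We identify a {\itshape partition} with its Young diagram, and its {\itshape size} is its number of cells. The {\itshape hook} of a cell consists of that cell and the later cells in its row and column; the number of these is its {\itshape hook length}. Given a set $S$ of positive integers, called {\itshape moduli}, an {\itshape $S$-core} is a partition with no hook length in $S$. When $S$ is $\{ a \}$ or $\{ a, b \}$ we speak of $a$-cores or $(a, b)$-cores. Figure 1 gives an example. If $S$ consists of primes, then the $S$-cores of size $n$ index the irreducible characters of the symmetric group $\mathfrak{S}_n$ that have $p$-defect zero for every $p \in S$.

\begin{figure}[h]
\centering
\begin{ytableau}
7 & 3 & 2 & 1 \\
3 \\
2 \\
1
\end{ytableau}
\caption{The hook lengths of $(4, 1, 1, 1)$, a $\{ 4, 5, 6 \}$-core of size $7$.}
\end{figure}

Let $M(S)$ be the largest size of an $S$-core, when there is one. For coprime $a$ and $b$, Anderson \cite{And1} showed that the number of $(a, b)$-cores is $\binom{a + b}{a} / (a + b)$, and Olsson and Stanton \cite{OS} showed that
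\begin{equation}
\label{max}
M(\{ a, b \}) = \frac{(a^2 - 1)(b^2 - 1)}{24}.
\end{equation}
Armstrong conjectured that the average size is $(a - 1)(b - 1)(a + b + 1)/24$ \cite{AHJ}. This was proved for $b = a + 1$ by Stanley and Zanello \cite{SZ}, for $b \equiv 1 \pmod a$ by Aggarwal \cite{Agg}, and in general by Johnson \cite{Joh} (see also \cite{Wan}). Higher moments were found in \cite{EZ, TW}, and Even-Zohar \cite{Eve} identified the limiting distribution. These results concern sizes of order $ab(a + b)$, which make up a vanishing fraction of the range allowed by \eqref{max}, and they do not decide whether a given size occurs. Some sizes do not: the $(4, 5)$-cores have sizes $0, 1, 2, 3, 4, 6, 7, 9$, and $15$.

For one modulus, the question of which sizes occur was the subject of the $t$-core conjecture. Its proof by Granville and Ono \cite{GO} completed the classification of the finite simple groups with a block of defect zero.

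\begin{thm}[Granville--Ono]
\label{go}
If $a \ge 4$, then there is an $a$-core of every size.
\end{thm}

Asymptotic formulas for the number of $a$-cores of a given size were later obtained in \cite{And2, Tyl}, and analogues of Theorem \ref{go} for charged multipartitions and affine permutations were recently studied in \cite{CGJL, GN}. We know of no analogue for simultaneous cores. For three or more moduli, work on sizes has mostly been directed at finding $M(S)$ for particular families (see \cite{SX, Xio}). Our main result says that $M(S)$ is asymptotically the only obstruction, however many moduli there are.

\begin{thm}
\label{main}
For every $\eps > 0$ there is an integer $m_0$ with the following property. Let $S$ be any set of integers, all at least $4$, whose two smallest elements are coprime. If there is an $S$-core of size $m \ge m_0$, then there is an $S$-core of size $n$ for every integer $0 \le n \le (1 - \eps) m$.
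\end{thm}

\begin{cor}
Let $\eps$ and $m_0$ be as above, let $m \ge m_0$, and let $S$ be any set of primes greater than $3$. If $\mathfrak{S}_m$ has an irreducible character of $p$-defect zero for all $p \in S$, then so does $\mathfrak{S}_n$ for every $n \le (1 - \eps) m$.
\end{cor}

The number $4$ cannot be lowered, since no $3$-core has size $3$. Nor is it enough to assume that $\gcd S = 1$. Indeed, staircases show that $M(\{ 4, 6, c \})$ tends to infinity with the odd number $c$. However, the $2$-quotient of a $(4, 6)$-core is a pair of $(2, 3)$-cores, so its size exceeds a triangular number by $0$, $2$, or $4$, and is never $9$.

For two moduli we can locate the first missing size much more precisely.

\begin{thm}
\label{sharp}
There are absolute constants $c, C > 0$ such that, for all coprime $b > a \ge C$, the least integer $n_0 \ge 0$ that is not the size of an $(a, b)$-core satisfies
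\begin{equation*}
c \big( a^{3/2} b + a^{1/2} b^{3/2} \big) \le \frac{(a^2 - 1)(b^2 - 1)}{24} - n_0 \le C a b^{3/2}.
\end{equation*}
\end{thm}

The two bounds have the same order if $a$ or $b/a$ is bounded. This covers the $(k, mk + 1)$-cores of \cite{Agg} when either $m$ or $k \ge C$ is fixed. We do not determine the order when $a$ and $b/a$ both grow.

We can also count the cores of each size to exponential order. For $\theta \in (0, 1)$ and $E > 0$, put
\begin{equation*}
V(\phi) = \log (1 - \theta + \theta e^{\phi}) - \theta \phi; \qquad \Omega (E) = \operatorname{area} \{ (\phi, p) \in \mathbb{R}^2 : V(\phi) + p^2/2 \le E \}.
\end{equation*}

\begin{thm}
\label{rate}
Let $a < b$ be coprime and let $N = a + b \to \infty$. Suppose that $a/N \to \theta > 0$ and $n/N^4 \to \nu$, where $0 < \nu < \theta^2 (1 - \theta)^2/24$. Then the proportion of $(a, b)$-cores that have size exactly $n$ is $e^{-(\Lambda + o(1)) N}$, where
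\begin{equation*}
\Lambda = \max_{E > 0} \left( \frac{3}{2} \big( 2 \nu \, \Omega(E)^2 \big)^{1/3} - E \right).
\end{equation*}
\end{thm}

All of our proofs use the following standard encoding. A {\itshape bead set} is a set $A \subset \Z$ that is bounded above and whose complement is bounded below; its elements are {\itshape beads} and the other integers are {\itshape gaps}. Sending a partition to the union of the negative integers and its first-column hook lengths identifies partitions with bead sets up to translation. The cells correspond to the pairs $g < \xi$ of a gap and a bead, and the hook length is $\xi - g$. Thus $A$ is an $S$-core if and only if $A - s \subseteq A$ for all $s \in S$. In particular, each half-line $(-\infty, h)$ of integers is an $S$-core, and $S$-cores are closed under translation, union, and intersection.

Sliding the beads of $A$ down as far as possible gives a half-line $(-\infty, \gamma(A))$, and we call $\gamma(A)$ the {\itshape charge}. Filling a gap $\xi$ raises the charge by one, and counting pairs shows that
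\begin{equation}
\label{addbead}
\size (A \cup \{ \xi \}) = \size (A) + \xi - \gamma(A).
\end{equation}

Section 2 treats two moduli, where the constructions are explicit, and Section 3 treats the general case. Implied constants are absolute unless stated otherwise.

\section{Proofs of Theorems 1.4 and 1.5}

An $a$-core $A$ is determined by its {\itshape coordinates} $x = (x_i)_{i \in \Z/a\Z}$, where $x_i$ is the least gap congruent to $i$. Every integer vector with $x_i \equiv i \pmod a$ arises in this way, and $A$ is an $s$-core if and only if $x_{i + s} \le x_i + s$ for all $i$. Write $\bar{x}$, $\Var (x)$, and $\sd (x)$ for the mean, variance, and standard deviation of the entries of $x$. The quadratic form of Garvan, Kim, and Stanton \cite{GKS} may be written as
\begin{equation}
\label{variance}
\size (A) = \frac{1}{2} \Var (x) - \frac{a^2 - 1}{24}.
\end{equation}
Indeed, both sides vanish on half-lines, and both change by $x_i - \bar{x} + (a - 1)/2$ when the gap $x_i$ is filled.

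\begin{lem}
\label{four}
Suppose that $x_i - x_j - x_k + x_l = a$ for distinct $i, j, k, l$. For any $u \in \Z$, adding $au (1, -1, -1, 1)$ to these four coordinates increases the size by $a u (2u + 1)$. Moreover, each integer $X \ge 0$ is a sum of three numbers of the form $u (2u + 1)$ with $|u| \le \sqrt{X}$.
\end{lem}

\begin{proof}
The mean is unchanged, so by \eqref{variance} the size increases by $(2 a^2 u + 4 a^2 u^2)/2a$. The numbers $u(2u + 1) \ge u^2$ are exactly the triangular numbers, so the second statement is Gauss's theorem.
\end{proof}

For the rest of this section, $a < b$ are coprime, $N = a + b$, and $M$ is given by \eqref{max}. A {\itshape word} is an arrangement of $a$ letters $\sU$ and $b$ letters $\sD$. Its {\itshape heights} $h_0, h_1, \ldots, h_N$ start at $0$, rise by $b$ at each $\sU$, and fall by $a$ at each $\sD$. For $0 \le j < a$, let $\mu_j$ be the number of letters $\sD$ before the $(j + 1)$st letter $\sU$. The heights $jb - a \mu_j$ at which the rises begin are the coordinates of an $(a, b)$-core. By Anderson's bijection \cite{And1}, each $(a, b)$-core partition comes from exactly $N$ words, which are the rotations of a single word. We define the size of a word to be the size of its core.

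Expanding \eqref{variance} shows that this size is
\begin{equation}
\label{deficit}
M - \frac{1}{2} \sum_{i < j} (\mu_j - \mu_i)(b - \mu_j + \mu_i).
\end{equation}
The heights $h_0, \ldots, h_{N - 1}$ are distinct modulo $N$, each $h_i$ is a gap, and each $h_i - N$ is a bead. They are therefore the coordinates of the same core with respect to the modulus $N$, so the size also equals
\begin{equation}
\label{heights}
\frac{1}{2} \Var (h_0, \ldots, h_{N - 1}) - \frac{N^2 - 1}{24}.
\end{equation}
This expression is unchanged if we interchange $(a, \sU)$ with $(b, \sD)$. Finally, transposing two adjacent letters adds or removes at most one bead. As the coordinates modulo $a$ lie within $(a - 1) b$ of one another, it changes the size by at most $ab$.

Let $r = \lceil \sqrt{b} \rceil$, and for $|u| \le r$ define
\begin{equation*}
B(u) = \sD^{r - u} \, \sU \, \sD^{2r + 2u + 1} \, \sU \sU \, \sD^{2r - 2u} \, \sU \, \sD^{r + u}.
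\end{equation*}
Define $B'(u)$ in the same way, with the two letters interchanged and with $r$ replaced by $\lceil \sqrt{13 a} \rceil$. Put $G = B(0)^3$ and $G' = B'(0)^3$.

\begin{prop}
\label{interval}
Suppose that a word of size $m$ contains $G$ and $G'$ as disjoint blocks of consecutive letters. Then every integer in $[m + ab, m + 13ab]$ is the size of a word obtained by rearranging letters inside these blocks.
\end{prop}

\begin{proof}
The four coordinates coming from a copy of $B(0)$ satisfy the hypothesis of Lemma \ref{four}, and replacing $B(0)$ by $B(u)$ adds $au(1, -1, -1, 1)$ to them. This increases the size by $a u (2u + 1)$, whatever the rest of the word may be. By symmetry, replacing $B'(0)$ by $B'(u)$ increases it by $b u (2u + 1)$. We may thus add $aX + bY$ for any integers $0 \le X < b$ and $0 \le Y \le 13a$. Since $\gcd (a, b) = 1$, every integer in $[ab, 13ab]$ has this form.
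\end{proof}

\begin{cor}
\label{upperrange}
There is a constant $C_1$ such that, for $a \ge C_1$, every integer $n \in [C_1 a b^2, M - C_1 a b^{3/2}]$ is the size of an $(a, b)$-core.
\end{cor}

\begin{proof}
For large $a$ there are enough letters to form the word $\sD \cdots \sD \, G G' \, \sU \cdots \sU$. It is $O(\sqrt{b})$ transpositions away from $\sD^b \sU^a$, so its size is $M - O(a b^{3/2})$. Move the initial letters $\sD$ across $G$ one at a time, and then move the final letters $\sU$ across $G'$. Each move changes the size by at most $12ab$, because $G$ has twelve letters $\sU$ and $G'$ has twelve letters $\sD$.

We now have a word $G w G'$. By adjacent transpositions, bring $w$ to the arrangement that uses $\sU$ at negative heights and $\sD$ at nonnegative heights, for as long as both letters remain. All heights are then $O(b \sqrt{a})$, so the size is $O(a b^2)$ by \eqref{heights}. Some word along the way therefore has size in $[n - 13ab, n - ab]$, and Proposition \ref{interval} applies to it.
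\end{proof}

Near the maximum there are obstructions.

\begin{prop}
\label{obstruction}
Suppose that there is an $(a, b)$-core of size $M - \Delta$. If $\Delta \le (a - 1)^{1/2} b^{3/2}/6$, then the least nonnegative residue of $-2 \Delta$ modulo $b$ is less than $b/2$. If $\Delta \le a^{3/2} b/17$, then its least nonnegative residue modulo $ab$ is less than $ab/2$.
\end{prop}

\begin{proof}
Let $d_{ij} \le b/2$ be the distance between $\mu_i$ and $\mu_j$ on the cycle $\Z/b\Z$, and put $p = \sum_{i < j} d_{ij}$ and $q = \sum_{i < j} d_{ij}^2$. By \eqref{deficit}, we have $2 \Delta = bp - q \ge bp/2$. The triangle inequality gives $(a - 1) d_{ij} \le p$. Hence $q \le p^2/(a - 1) \le 16 \Delta^2 / (b^2 (a - 1))$, which proves the first statement.

For the second, choose $i$ such that $k = \sum_j d_{ij}$ is at most $2p/a \le 8 \Delta/(ab) < \sqrt{a}/2$. At most $k$ of the points differ from $\mu_i$ on the cycle, so $p \ge (a - k) k$. The triangle inequality shows that $p \le ak$ and that all distances are at most $k$, so $q \le a k^2$. Thus $0 \le abk - 2 \Delta \le 2 b k^2 < ab/2$.
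\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The two conclusions of Proposition \ref{obstruction} fail for at least one of any $b$, respectively $ab$, consecutive values of $\Delta$. This gives the lower bound. The upper bound follows from Corollary \ref{upperrange} together with Theorem \ref{large} below, which supplies the sizes up to $C_1 a b^2$ when $a$ is large. (From the present section, the proof of that theorem uses only \eqref{variance} and Lemma \ref{four}.)
\end{proof}

We turn to Theorem \ref{rate}. Let $V^*(z) = \sup_{\phi} (z \phi - V(\phi))$, which is finite exactly on $[-\theta, 1 - \theta]$. For an absolutely continuous function $y$ on $[0, 1]$ with $y(0) = y(1) = 0$, define
\begin{equation*}
\mathcal{I}(y) = \int_0^1 V^*(y'); \qquad Q(y) = \int_0^1 y^2 - \left( \int_0^1 y \right)^2.
\end{equation*}
Set $\mathcal{I}(y) = \infty$ for all other continuous functions.

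\begin{prop}
\label{variational}
For all $y$ and all $E > 0$,
\begin{equation}
\label{calibration}
\mathcal{I}(y) \ge \frac{3}{2} \big( Q(y) \, \Omega(E)^2 \big)^{1/3} - E.
\end{equation}
Moreover, if $0 < \nu < \theta^2 (1 - \theta)^2/24$, then equality holds for some $E$ and some smooth $y$ with $Q(y) = 2 \nu$, $\int y = 0$, and $-\theta < y' < 1 - \theta$.
\end{prop}

\begin{proof}
We may assume that $\mathcal{I}(y)$ is finite and that $y$ has range $[y_0 - Y, y_0 + Y]$ with $Y > 0$. Put $\omega = \sqrt{2E}/Y$. For $z$ in this range, let $\phi_-(z) \le 0 \le \phi_+(z)$ be the solutions of $V(\phi) = E - \omega^2 (z - y_0)^2/2$. Take $\phi = \phi_+(y)$ where $y' \ge 0$, and $\phi = \phi_-(y)$ elsewhere. Then
\begin{equation*}
V^*(y') \ge \phi y' - E + \omega^2 (y - y_0)^2/2.
\end{equation*}
The closed path $y$ traverses its range in both directions, so $\int \phi y' \ge \int (\phi_+ - \phi_-) \, dz = \Omega(E)/\omega$. Therefore $\mathcal{I}(y) \ge \Omega(E)/\omega + \omega^2 Q(y)/2 - E$, and \eqref{calibration} follows from the inequality of arithmetic and geometric means.

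Now let $\phi(t)$ be a solution of $\ddot{\phi} = -V'(\phi)$ with $V(\phi) + \dot{\phi}^2/2 = E$ and $\dot{\phi}(0) = 0$. It is periodic, say with least period $T$, and $\int_0^T \phi V'(\phi) = \int_0^T \dot{\phi}^2 = \Omega(E)$. The function $y(s) = -\dot{\phi}(Ts)/T$ has mean zero and $y' = V'(\phi) \in (-\theta, 1 - \theta)$. Since $V^*(y') = \phi V'(\phi) - V(\phi)$, we find that
\begin{equation*}
Q(y) = \frac{\Omega(E)}{T^3}; \qquad \mathcal{I}(y) = \frac{3 \Omega(E)}{2T} - E,
\end{equation*}
so equality holds in \eqref{calibration}.

The value $Q(y)$ is continuous in $E$ and tends to $0$ as $E \to 0$. As $E \to \infty$, the fraction of a period that $\phi$ spends in any bounded set tends to $0$, while $\phi$ changes sign twice per period. Thus $y$ tends to a triangular wave with slopes $1 - \theta$ and $-\theta$, for which $Q = \theta^2 (1 - \theta)^2/12$. Some $E$ therefore gives $Q(y) = 2 \nu$.
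\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
For a word $w$, let $y_w$ be the piecewise linear function with $y_w(i/N) = h_i/N^2$. By \eqref{heights}, the size of $w$ is $N^4 Q(y_w)/2 + O(N^3)$. We use Mogulskii's theorem for Bernoulli steps \cite[Theorem 5.1.2]{DZ}, in its form for walks with a prescribed endpoint. For a uniformly random word, it states that the probability that $y_w$ lies in a fixed set $F$ is at most $\exp (-N \inf_F \mathcal{I} + o(N))$ if $F$ is closed in the uniform norm, and at least this if $F$ is open. (Prescribing the endpoint costs a polynomial factor in the upper bound. In the lower bound, the endpoint can be corrected by changing an arbitrarily small fraction of the steps.) Applying this to the sets $\{ Q \ge 2 \nu - \delta \}$ and using \eqref{calibration} gives the upper bound.

For the lower bound, take the function $y$ from Proposition \ref{variational}, so that $\mathcal{I}(y) = \Lambda$. For small $\delta > 0$, choose an interval $K$ of length $\delta$ on which $y > \delta$. Let $y^+$ and $y^-$ be the highest and lowest functions with slopes in $[-\theta, 1 - \theta]$ that agree with $y$ outside $K$. Then $y^{\pm} \ne y$ and $|y^{\pm} - y| \le \delta$. The identity $Q(y + \eta) = Q(y) + 2 \int y \eta + Q(\eta)$ now gives $Q(y^-) < 2 \nu < Q(y^+)$.

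Fix $\delta' > 0$ sufficiently small in terms of $\delta$, and consider any word $w$ with $|y_w - y| < \delta'$. Rearrange its letters in the positions $NK$ so that they begin with $G G'$, which has length $O(\sqrt{N})$. If the remaining letters in these positions are sorted with $\sD$ first, then the size is less than $n - 13ab$ for large $N$. If they are sorted with $\sU$ first, then it exceeds $n$. Some intermediate arrangement has size in $[n - 13ab, n - ab]$, and Proposition \ref{interval} produces a word of size exactly $n$.

The words $w$ considered have total probability at least $e^{-(\Lambda + o(1)) N}$, and at most $2^{\delta N + 1}$ of them produce the same word. Letting $\delta \to 0$ completes the proof.
\end{proof}

\section{Proof of Theorem 1.2}

Throughout this section, $a < b$ are the two smallest elements of $S$, they are coprime, and $M = M(S)$. Since every $S$-core is an $(a, b)$-core, $M \le a^2 b^2/24$. Most of our work goes into the following quantitative result, whose proof is elementary.

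\begin{thm}
\label{large}
If $a$ exceeds an absolute constant, then every integer $0 \le n \le (1 - a^{-1/90}) M$ is the size of an $S$-core.
\end{thm}

Partitions inside an $\lfloor a/2 \rfloor \times \lceil a/2 \rceil$ rectangle have all hook lengths less than $a$. So every $n \le a^2/4$ occurs, and $M \ge (a^2 - 1)/4$. For larger $n$, we will shrink a largest $S$-core until its size is close to $n$ and then correct the error. To do this, consider the polyhedron
\begin{equation*}
P = \{ y \in \mathbb{R}^{\Z/a\Z} : y_{i + s} \le y_i + s \text{ for all } i \text{ and all } s \in S \},
\end{equation*}
which is convex, contains $0$, and is invariant under adding constants. The $S$-cores are the $a$-cores whose coordinates lie in $P$. By {\itshape rounding} a vector $y$, we mean replacing each $y_i$ by the least integer $x_i \ge y_i$ congruent to $i$ modulo $a$. This changes the standard deviation by at most $a/2$. It also preserves $P$, since $x_i + s$ is at least $y_{i + s}$ and is congruent to $i + s$.

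Put $\sigma_n = (2n + (a^2 - 1)/12)^{1/2}$, so that by \eqref{variance} an $a$-core has size $n$ exactly when $\sd (x) = \sigma_n$. Let $x^*$ be the coordinates of a largest $S$-core, let $y^* \in P$ be $x^*$ minus its mean, and put $t_n = \sigma_n/\sigma_M$.

\begin{lem}
\label{room}
If $n \le (1 - \eps) M$, then $t_n \le 1 - \eps/3$. If $t \in [0, 1]$ and $\| y - t y^* \|_{\infty} \le (1 - t) b/2$, then $y \in P$.
\end{lem}

\begin{proof}
Since $\sigma_M^2 \le 7M/3$, we have $t_n^2 \le 1 - 6 \eps/7$, which gives the first statement. In the second, the inequalities with $s = a$ hold trivially. Every other $s \in S$ is at least $b$, so $y_{i + s} - y_i \le ts + (1 - t) b \le s$.
\end{proof}

We need only one structural fact about the largest core, namely that none of its coordinates is exceptionally far from the mean.

\begin{lem}
\label{range}
We have $\max y^* - \min y^* = O(\sigma_M \log a)$.
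\end{lem}

\begin{proof}
Let $w_j$ be the least element congruent to $j$ modulo $a$ of the additive monoid generated by $S$, and let $W = w_{j_0}$ be the largest of these. Since $y^*_{i + j} - y^*_i \le w_j$, it suffices to bound $W$.

Put $K = \lceil \log_2 a \rceil$, and let $B_k = \{ j : w_j \le kW/(3K) \}$ for $0 \le k \le K$. The inequality $w_j + w_{j_0 - j} \ge W$ shows that $|B_K| \le a/2$. As $B_0$ is nonempty, there is a $k < K$ with $|B_{k + 1}| \le 2 |B_k|$. Let $Z$ consist of $\lfloor a/(2|B_{k + 1}|) \rfloor \ge a/(8 |B_k|)$ independent uniformly random residues. Then $|Z + B_{k + 1}| \le a/2$, while the expectation of $|Z + B_k|$ is at least $(1 - e^{-1/8}) a > a/9$. Fix $Z$ with $|Z + B_k| \ge a/9$.

The vector $y_i = \min_{z \in Z} w_{i - z}$ lies in $P$. At least a ninth of its entries are at most $kW/(3K)$, and at least half exceed $(k + 1) W/(3K)$. Hence $\Var (y) \ge W^2/(162 K^2)$. On the other hand, rounding $y$ gives an $S$-core, so $\sd (y) \le \sigma_M + a/2 = O(\sigma_M)$.
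\end{proof}

Until Theorem \ref{large} is proved, we assume that $a$ is large and that
\begin{equation*}
\kappa = a^{1/30}; \qquad \eps = \kappa^{-1/3}; \qquad a^2/4 < n \le (1 - \eps) M.
\end{equation*}
We first treat the case in which Lemma \ref{room} leaves room to move each coordinate many times.

\begin{prop}
\label{wide}
If $b \ge \kappa a$ and $n \ge \kappa^2 a^2$, then there is an $S$-core of size $n$.
\end{prop}

\begin{proof}
Put $\rho = \min (b, \sqrt{n}) \ge \kappa a$ and $y = (1 + \eps/6) t_n y^*$, so that $\sd (y) = (1 + \eps/6) \sigma_n \le 2 \sqrt{n}$. By Lemma \ref{room}, it suffices to find an $a$-core of size $n$ with $\| x - ty \|_{\infty} \le \eps \rho/12$ for some $t \in [0, 1]$.

The differences $\delta_i = y_{i + b} - y_i$ are at most $b$ and sum to zero, so $\sum |\delta_i| \le 2ab$. Also $\sum |\delta_i| \le 2a \sd (y)$. Thus $\sum |\delta_i| \le 4 a \rho$, and since $b$ generates $\Z/a\Z$, the entries of $y$ lie within $4 a \rho$ of one another.

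Choose $\lfloor a/5 \rfloor$ disjoint pairs $(i, i + b)$. At least $a/10 - 1$ of them have $|\delta_i| \le 40 \rho$. Divide $[-40 \rho, 40 \rho]$ into $O(1/\eps)$ intervals of length at most $\eps \rho/100$, and match pairs whose differences lie in the same interval. This gives at least $a/25$ disjoint quadruples $(i, i + b, j, j + b)$ with $|\delta_i - \delta_j| \le \eps \rho/100$. The set $Z$ of indices in no quadruple has more than $a/2$ elements.

For $t \in [0, 1]$, round $ty$, and then reset the last coordinate of each quadruple so that
\begin{equation}
\label{relation}
x_i - x_{i + b} - x_j + x_{j + b} = a.
\end{equation}
This respects residues, and $\| x - ty \|_{\infty} \le \eps \rho/100 + 4a \le \eps \rho/50$. The size is $O(a^2)$ at $t = 0$. It exceeds $n$ at $t = 1$, where $\sd (x) \ge (1 + \eps/6) \sigma_n - \eps \rho/50$. As $t$ increases, the rounded coordinates jump by $\pm a$, and we perform simultaneous jumps one at a time. Each jump moves at most two coordinates of $x$ by $a$, so it changes the size by $O(a \rho)$. Note that $a \rho \le n/\kappa$. For a large constant $K$, we may therefore stop at a vector $x$ whose size lies in $[n - 2 K a \rho, n - K a \rho]$.

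Since $|Z| > a/2$, there are $p, q \in Z$ with $p - q \equiv n - \size (x) \pmod a$. If $p \ne q$, add $a$ to $x_p$ and subtract $a$ from $x_q$. This changes the size by $x_p - x_q + a$, which has absolute value at most $K a \rho$. The size is now $n - aX$ for an integer $0 \le X \le 3 K \rho$.

Write $X$ as a sum of $\lfloor a/75 \rfloor$ nonnegative integers, each $O(\rho/a)$, and assign three quadruples to each summand. By \eqref{relation} and Lemma \ref{four}, we can raise the size to exactly $n$ while moving each coordinate by $O(\sqrt{a \rho}) = O(\rho \kappa^{-1/2}) = o(\eps \rho)$. The resulting vector is as required.
\end{proof}

From now on we assume that
\begin{equation}
\label{narrow}
n \le \kappa^2 a^2 \quad \text{or} \quad b \le \kappa a.
\end{equation}
Here a typical bead may be unable to move at all. However, if an $S$-core is contained in $(-\infty, h)$, then removing any set of beads from $[h - a, h)$ leaves an $S$-core. We first arrange to have many such beads. Put $L = \lceil a/\kappa \rceil$.

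\begin{lem}
\label{cut}
There are integers $h$ and $H$, with $a \le H = O(\sqrt{n} \log a)$, and an $S$-core $A$ of size at least $(1 + \eps/2) n$, such that $(-\infty, h - H) \subseteq A \subseteq (-\infty, h)$ and $\Phi = A \cap [h - a, h)$ has exactly $L$ elements.
\end{lem}

\begin{proof}
If $3 t_n \ge 1$, let $x = x^*$. Otherwise let $x$ be the rounding of $3 t_n y^*$, so that $\sd (x) \ge 3 \sigma_n - a/2 \ge 2 \sigma_n$. In either case $x$ defines an $S$-core of size at least $(1 + \eps) n$. By Lemma \ref{range}, its coordinates lie in an interval of length $H$ for some $H$ as in the statement.

Let $h$ be the $L$th largest coordinate, and remove all beads that are at least $h$. A residue class $i$ then has a bead in $[h - a, h)$ exactly when $x_i \ge h$. We removed $O(LH/a)$ beads, each of which changed the size by $O(H)$ by \eqref{addbead}. The total change is $O(H^2/\kappa) = o(\eps n)$.
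\end{proof}

Let $\mathcal{F}$ be the family of $S$-cores $A'$ with $A \subseteq A' \subseteq A \cup (-\infty, h - a)$. The next proposition takes the place of Proposition \ref{interval}. The difficulty is that $\Phi$ could lie in a single residue class modulo some $d > 1$, in which case beads outside $\Phi$ must be removed as well.

\begin{prop}
\label{exchange}
There are an integer $k \le L$ and an interval of integers $U \subseteq [0, La]$ of length at least $\kappa^{25} a$ with the following property. For all $A' \in \mathcal{F}$ and $u \in U$, there is a set $T$ of $k$ beads of $A'$ such that $A' \setminus T$ is an $S$-core and $\sum_{\xi \in T} (h - \xi) = u$.
\end{prop}

\begin{proof}
Call $h - \xi$ the {\itshape depth} of $\xi$. Divide $\Phi$ into three parts of nearly equal cardinality. Group the first part, in increasing order, into at least $L/7$ pairs of neighbors. Their differences sum to less than $a$, so at least $L/14$ of them are at most $14 \kappa$. Hence some $d \le 14 \kappa$ is the difference of at least $a/(196 \kappa^2)$ of these pairs.

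Put $J = \lceil \kappa^7 \rceil^2$. Call a bead of $\Phi$ {\itshape high} if it is among the $J$ largest beads of $\Phi$ in its class modulo $d$. There are at most $dJ = O(\kappa^{15})$ high beads, and $a = \kappa^{30}$. We may therefore keep $\ell = \lfloor a/(200 \kappa^2) \rfloor$ pairs of difference $d$ that contain no high bead.

Next, cut $[h - a, h)$ into $\lceil a/(\ell d) \rceil$ intervals of length at most $\ell d$, and split each by residue modulo $d$. This gives $O(\kappa^2)$ pieces. If a piece contains $v$ beads of the second part that are not high, pair the $j$th of them with the $(j + \lfloor v/2 \rfloor)$th for $1 \le j \le v/2$. The differences are multiples of $d$, they are at most $\ell d$, and their sum is at least $\lfloor v/2 \rfloor^2$. By the Cauchy--Schwarz inequality, their sum $\Sigma$ over all pieces is at least a constant times $L^2/\kappa^2 \ge \kappa^{26} a$.

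We will remove one bead from each pair of either kind. Let $u_0$ be the total depth if we always remove the larger bead. Switching the pairs of the second kind one at a time, and filling in with the $\ell$ pairs of the first kind, we obtain every total depth
\begin{equation}
\label{progression}
u_0, \; u_0 + d, \; u_0 + 2d, \; \ldots, \; u_0 + \Sigma.
\end{equation}

It remains to control the residue modulo $d$. Fix $A' \in \mathcal{F}$, and let $\xi_{\alpha}(1) > \xi_{\alpha}(2) > \cdots$ be its beads in the class $\alpha \in \Z/d\Z$. We claim that
\begin{equation}
\label{depth}
h - \xi_{\alpha}(J) = O(\kappa^9 a) \quad \text{for all } \alpha.
\end{equation}
If $n \le \kappa^2 a^2$, this holds because the left side is at most $H + dJ$. Otherwise $b \le \kappa a$ by \eqref{narrow}. Fix $\xi \in \Phi$, and consider the beads $\xi - pa - qb$ with $0 \le p, q < d \sqrt{J}$. Since $\gcd (a, b) = 1$ and $d \sqrt{J} < a$, they are distinct and equally distributed modulo $d$. Each class thus contains at least $J$ of them, and their depths are $O(b d \sqrt{J})$. This proves \eqref{depth}.

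It follows that $\sum_{\alpha} (\xi_{\alpha}(1) - \xi_{\alpha}(J)) = O(\kappa^{10} a)$, whereas $J/d^2 \ge \kappa^{12}/196$. By the pigeonhole principle, there is a $j$ with $1 \le j \le J - d^2$ such that
\begin{equation}
\label{close}
\xi_{\alpha}(j) - \xi_{\alpha}(j + d^2) < a \quad \text{for all } \alpha.
\end{equation}
Number the classes by $\pi(\alpha) \in \{ 0, \ldots, d - 1 \}$ in increasing order of $\xi_{\alpha}(j)$. Choose any integers $0 \le v_{\alpha} < d$, and remove the largest $k_{\alpha} = j + d \pi(\alpha) + v_{\alpha}$ beads from each class $\alpha$.

We claim that this leaves an $S$-core. If not, there are $s \in S$ and a remaining bead $\xi = \xi_{\alpha}(i)$ such that $\xi - s = \xi_{\beta}(i')$ was removed. Subtracting $s$ carries the $i$ largest beads of class $\alpha$ to beads of class $\beta$, so $i' \ge i$. Hence $k_{\beta} \ge i' \ge i > k_{\alpha}$, which forces $\pi(\beta) > \pi(\alpha)$. By \eqref{close},
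\begin{equation*}
\xi - s \ge \xi_{\beta}(j + d^2) > \xi_{\beta}(j) - a > \xi_{\alpha}(j) - a > \xi - a.
\end{equation*}
This contradicts $s \ge a$.

When $d > 1$, take $v_0 = d - 1 - v$ and $v_1 = v$, and let the other $v_{\alpha}$ vanish. The number of removed beads does not depend on $v$, and their total depth runs through all residues modulo $d$ as $v$ runs from $0$ to $d - 1$. All removed beads that lie in $\Phi$ are high. Bring the number of removed beads up to exactly $dJ$ by also removing beads of the third part of $\Phi$ that are not high, chosen independently of $v$.

By \eqref{depth}, these $dJ$ beads have total depth at most an integer $R = O(\kappa^{24} a)$ that does not depend on $A'$, and this total can be given any residue modulo $d$. Combining them with \eqref{progression} proves the proposition, with $U = [u_0 + R, u_0 + \Sigma]$ and with $k$ equal to $dJ$ plus the number of pairs.
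\end{proof}

By \eqref{addbead}, the core $A' \setminus T$ above has size $f(A') + u$, where
\begin{equation*}
f(A') = \size (A') - k \big( h - \gamma(A') \big) - \binom{k + 1}{2}.
\end{equation*}
We must therefore bring $f(A')$ close to $n' = n - \min U$.

\begin{prop}
\label{tuning}
There is an $A' \in \mathcal{F}$ with $0 \le n' - f(A') = O(\kappa^{16} a)$.
\end{prop}

\begin{proof}
For $A' \in \mathcal{F}$, let $z_1 < \cdots < z_a$ be its coordinates in increasing order, and suppose that $r$ of them are less than $h - a$; note that $r < a$. For $0 \le i \le r$, put $A'[i] = A' \cup \{ z_1, \ldots, z_i \}$. For $i \ge 1$ this is the union of $A'$ and $(A' + a) \cap (-\infty, z_i]$, so it belongs to $\mathcal{F}$. By \eqref{addbead},
\begin{equation}
\label{increments}
e_i = f(A'[i]) - f(A'[i - 1]) = z_i - \gamma(A') - (i - 1) + k = O(H).
\end{equation}

Define $A_0 = A$ and $A_{j + 1} = A_j[1]$. This sequence ends at $A \cup (-\infty, h - a)$, where $f \le La < n'$. It starts with $f(A) \ge (1 + \eps/2) n - O(LH) \ge (1 + \eps/3) n$. If $n \le \kappa^2 a^2$, then its steps are $O(H) = O(\kappa^2 a)$, and we are done.

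Suppose instead that $n > \kappa^2 a^2$, so that $b \le \kappa a$. The steps may now be too large, and we will vary $i$ as well. Since $b$ generates $\Z/a\Z$ and the coordinates satisfy $x_{p + b} \le x_p + b$, we have $z_{i + 1} - z_i \le b$ for every member of $\mathcal{F}$. In particular, adding one bead within $\mathcal{F}$ changes $f$ by $O(ab)$. Using $z_{r + 1} \ge h - a$ and $\gamma(A') \le h$, we also obtain, when $r \ge 1$,
\begin{equation}
\label{slow}
e_{i + 1} - e_i \le b; \qquad e_r \ge -3b.
\end{equation}

Let $f_*(A') = \min_i f(A'[i])$, and let $j$ be the first index with $f_*(A_j) \le n'$. Since $aH = o(\eps n)$, equation \eqref{increments} gives $f_*(A) > n$, so $j \ge 1$. Each $A_j[i]$ is obtained from some $A_{j - 1}[i']$ by adding at most one bead, and $A_j = A_{j - 1}[1]$. Therefore
\begin{equation}
\label{bracket}
n' - O(ab) \le f_*(A_j) \le n' < f(A_j).
\end{equation}

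Let $i \ge 1$ be the first index with $f(A_j[i]) \le n'$, and let $e_i = -E$ be the corresponding increment. Suppose that $E > 6b$. By \eqref{slow}, the next $\lfloor E/(2b) \rfloor$ increments exist and are each at most $-E/2$. Then \eqref{bracket} gives $E^2/b = O(ab)$. So in all cases $E = O(b \sqrt{a}) = O(\kappa^{16} a)$, and $A_j[i]$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
By Proposition \ref{wide}, we may assume \eqref{narrow}. For the core $A'$ of Proposition \ref{tuning}, the integer $u = n - f(A')$ lies in $U$. Proposition \ref{exchange} then gives an $S$-core of size $f(A') + u = n$.
\end{proof}

For bounded $a$, we use the following consequence of known results on modular forms.

\begin{prop}
\label{sphere}
Fix $a \ge 4$. As $n \to \infty$, the vectors $(x - \bar{x})/\sigma_n$ attached to the $a$-cores of size $n$ become equidistributed on the sphere $\{ y : \bar{y} = 0, \ \sd (y) = 1 \}$.
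\end{prop}

\begin{proof}
The number of $a$-cores of size $n$ is at least $n^{(a - 3)/2 - o(1)}$. This follows from the class number formula of \cite{OSz} and Siegel's theorem when $a = 4$, from the exact formula of \cite{GKS} when $a = 5$, and from the asymptotic formula of \cite{And2} when $a \ge 6$. By Weyl's criterion, it suffices to show that the sum of $p((x - \bar{x})/\sigma_n)$ over these cores is of smaller order, for each homogeneous harmonic polynomial $p$ of degree $e \ge 1$ on the hyperplane $\bar{y} = 0$.

The vectors $x - \bar{x}$ form a rational translate of a lattice of rank $a - 1$. Hence $\sigma_n^e$ times our sum is a Fourier coefficient of a theta series, which is a cusp form of weight $w = e + (a - 1)/2$ for a congruence subgroup \cite{Shi}. This coefficient is at most $n^{w/2 - \eta + o(1)}$ in absolute value, where we may take $\eta = 0$ for all $a$ by Hecke's bound, $\eta = 1/2$ for $a = 5$ by Deligne's bound \cite{Del}, and $\eta = 2/7$ for $a = 4$ by Iwaniec's bound \cite{Iwa}. (For $a = 4$ the index is $8n + 5$ and the level is a power of $2$, so the extension of that bound to indices with square factors in \cite{DS} applies.) Our sum is thus at most $n^{(a - 1)/4 - \eta + o(1)}$, and in each case $(a - 1)/4 - \eta < (a - 3)/2$.
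\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to take $m = M$. By Theorem \ref{large}, only finitely many values of $a \ge 4$ remain for a given $\eps$, so fix one of them. By Proposition \ref{sphere} and compactness, there is an $n_1 = n_1(a, \eps)$ such that, for $n \ge n_1$, every point of the sphere is within $\eps/(6a)$, in the maximum norm, of one of the vectors $(x - \bar{x})/\sigma_n$.

Suppose that $n_1 \le n \le (1 - \eps) M$, and apply this to the point $y^*/\sigma_M$. Since $\sigma_n \le \sigma_M \le ab$, we obtain an $a$-core of size $n$ with $\| x - \bar{x} - t_n y^* \|_{\infty} \le \eps b/6$. It is an $S$-core by Lemma \ref{room}.

Finally, if $m_0$ is large enough, then $m_0 \le M \le a^2 b^2/24$ forces $b > n_1$. For $n < n_1$, Theorem \ref{go} provides an $a$-core of size $n$. All of its hook lengths are less than $b$, so it is an $S$-core as well.
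\end{proof}

\section{Acknowledgements}

Several ideas used above come from earlier work. Simultaneous cores were described as lattice points of polytopes by Johnson \cite{Joh} and, for arbitrary moduli, by Constantin, Houston-Edwards, and Kaplan \cite{CHK}. Formulas equivalent to \eqref{deficit} and \eqref{heights} appear in \cite{Eve, Joh, Wan}. Lemma \ref{four} is a variant of the way sums of three squares are used in \cite{GO}. The proof of Lemma \ref{range} adapts Bourgain's use of distances to random sets \cite{Bou}, and Proposition \ref{sphere} follows the method of \cite{DS}.

\end{document}
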